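\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Cor}{Corollary}[Thm]
\newenvironment{Proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill{\it QED.}\par\vskip 9pt}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Qcat}{\operatorname{Qcat}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Y}{\mathcal Y}
\title{Products with spheres in Lusternik-Schnirelmann category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
A sequence of Hopf invariants is attached to each structure map for the LS category of a space $X$.
The equality $\cat(X\times S^n)=\cat X$ is shown to hold exactly when the $n$-th invariant of some structure map is trivial, with no restriction on the dimension or the fundamental group of $X$.
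This proves Iwase's conjecture that the equality for $S^n$ implies the equality for $S^{n+1}$.
Finite complexes of $Q$-category one and arbitrary LS category are then constructed.
They lead to counterexamples to the conjecture of Scheerer, Stanley and Tanr\'e and, for every $r$, to a simply connected closed manifold whose LS category is unchanged on multiplication by any $r$ spheres of large dimension.
\end{abstract}

\section{Introduction}

We work with spaces of CW homotopy type, and those whose category is considered are connected and pointed.
The LS category is normalised so that spheres have category one.

The product inequality gives $\cat X\le\cat(X\times S^n)\le\cat X+1$.
One says that $X$ satisfies Ganea's conjecture \cite{G2} if the upper bound is attained for all $n\ge1$.
The rational form of the conjecture is a theorem of Jessup \cite{Je} and Hess \cite{He}, but Iwase \cite{I1} disproved it in general.
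In \cite{I2} he characterised the spaces which satisfy it among mapping cones subject to a bound on dimension, and he found a closed manifold which violates it.

Two conjectures describe what should happen for a general space.
The first is due to Iwase (\cite[Conjecture 1.4]{I1}, \cite[Conjecture 2.3]{I2}):
\[
\cat(X\times S^n)=\cat X\quad\Longrightarrow\quad\cat(X\times S^{n+1})=\cat X .
\]
It is proved in \cite{I2} for the mapping cones just mentioned.
Iwase, Stanley and Strom \cite{ISS} proved it for $(c-1)$-connected $X$ when $n>\dim X-c\cat X+2$, and the later theorem of Stanley and Strom \cite{SS} on half-smashes also needs a highly connected second factor.
The second conjecture, due to Scheerer, Stanley and Tanr\'e \cite{SST}, says that a finite complex satisfies Ganea's conjecture if and only if $\Qcat X=\cat X$, where $\Qcat$ is a fibrewise stabilisation of $\cat$.
Vandembroucq \cite{V} treated the `if' part; see also \cite{FV}.
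We prove the first conjecture for all $X$ and all $n\ge1$ (Corollary \ref{cor:iwase}), and we disprove the second (Theorem \ref{thm:sst}).

Section \ref{s:def} introduces the Hopf invariants of a structure map.
Section \ref{s:main} shows that they determine $\cat(X\times S^n)$ for each $n$.
In Section \ref{s:cone} we return to the situation of \cite{I2}, where the necessary condition and the sufficient condition differ by one suspension, and we close this gap.
In Section \ref{s:tower} we use Miller's theorem to build finite complexes of category $m$ and $Q$-category one, whose category stays $m$ after multiplication by $m-1$ large spheres.
Section \ref{s:sst} contains the counterexamples to the second conjecture.
In Section \ref{s:mfd} we obtain, for every $r$, a simply connected closed manifold $M$ with
\[
\cat(M\times S^{n_1}\times\dots\times S^{n_r})=\cat M\quad\text{for all sufficiently large } n_1,\dots,n_r .
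\]

\section{Projective spaces and Hopf invariants of a structure map}\label{s:def}

Fibres, pullbacks, pushouts, sections and lifts are all meant in the homotopy sense, and diagrams are homotopy coherent.
We use the two cube theorems of Mather \cite{Ma}.
One says that pulling back preserves pushouts.
The other says that if both squares in a map of pushout data are pullbacks, then each upper space is the pullback of the induced map of pushouts.

We write $P^k=P^k(\Omega X)$ for the projective spaces of $\Omega X$, that is, the Ganea spaces of $X$.
The fibre $E^{k+1}=E^{k+1}(\Omega X)$ of the natural map $e_k:P^k\to X$ is the $(k+1)$-fold join of $\Omega X$.
We have $P^0=*$, $P^1=\Sigma\Omega X$ and $P^k=P^{k-1}\cup CE^k$, and the induced map $E^k\to E^{k+1}$ is null-homotopic.

\begin{Fact}[Ganea \cite{G1}]
$\cat X\le m$ if and only if $e_m$ has a section.
\end{Fact}
Such a section is called a structure map for $\cat X\le m$.

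\begin{Fact}[Iwase \cite{I1}, {\cite[Fact 2.2]{I2}}; see also \cite{ISS}]\label{f:prod}
For $m,n\ge1$, we have $\cat(X\times S^n)\le m$ if and only if
$P^m\times\{*\}\cup P^{m-1}\times S^n\to X\times S^n$ has a section.
\end{Fact}
This is usually stated for $m=\cat X$.
Both conditions hold if $\cat X<m$, and both fail if $\cat X>m$.

For a space $A$ over $X$, let $\Gamma(A)$ be its space of sections.
For $n\ge1$ and a pointed space $Y$, we form the pushouts
\[
\Sigma^n_XA=(X\times S^{n-1})\cup_{A\times S^{n-1}}(A\times D^n),\qquad
A[Y]=(X\times\{*\})\cup_{A\times\{*\}}(A\times Y).
\]
The first is the $n$-fold unreduced fibrewise suspension of $A$, and the second is a space over $X\times Y$.
Let $\iota:X\times S^{n-1}\to\Sigma^n_XA$ be the inclusion.

\begin{Def}
The space $A$ over $X$ is \emph{$n$-trivial} if $\iota$ extends to a map $X\times D^n\to\Sigma^n_XA$ over $X$.
\end{Def}
This is the condition used to define the $Q$-category \cite{SST}, in the form given in \cite{V,FV}: $\Qcat X\le k$ if and only if $P^k$ is $n$-trivial for some $n$.

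\begin{Lem}\label{l:formal}
Let $A$ be $n$-trivial over $X$.
\begin{enumerate}
\item[(1)] Every pullback of $A$ is $n$-trivial, and so is the target of every map $A\to A'$ over $X$.
\item[(2)] $A$ is $(n+1)$-trivial.
\item[(3)] $A[S^n]\to X\times S^n$ has a section, and $H_*(A)\to H_*(X)$ is onto.
\end{enumerate}
\end{Lem}
\begin{Proof}
Part (1) follows by naturality, and (2) by suspending the extension fibrewise.
The extension is a section of $\Sigma^n_XA\to X\times D^n$ under $X\times S^{n-1}$.
Pushing out along $X\times S^{n-1}\to X$ gives a section of $A[S^n]\to X\times S^n$ under $X$.
Collapsing $X$ then gives a section of $A_+\wedge S^n\to X_+\wedge S^n$, which proves (3).
\end{Proof}

\begin{Def}
For a structure map $s:X\to P^m$, let $A_s\to X$ be the pullback of $P^{m-1}\to P^m$ along $s$.
The \emph{$n$-th Hopf invariant} $H^{(n)}(s)$ is the free homotopy class of the adjoint
$S^{n-1}\to\Gamma(\Sigma^n_XA_s)$ of $\iota$.
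We call it trivial if it contains a constant map, that is, if $A_s$ is $n$-trivial.
\end{Def}

\section{Hopf invariants and the LS category of $X\times S^n$}\label{s:main}

\begin{Thm}\label{thm:main}
Let $X$ be any connected CW complex, $m\ge2$ and $n\ge1$.
Then $\cat(X\times S^n)\le m$ if and only if $H^{(n)}(s)$ is trivial for some structure map $s$ for $\cat X\le m$.
\end{Thm}

\begin{Cor}[Iwase's conjecture]\label{cor:iwase}
For every connected CW complex $X$ of finite category, there is $n(X)\in\{1,2,\dots,\infty\}$ such that
\[
\cat(X\times S^n)=\begin{cases}\cat X+1,&n<n(X),\\ \cat X,&n\ge n(X).\end{cases}
\]
If $\cat X\le1$, then $n(X)=\infty$.
If $\cat X=m\ge2$, then $n(X)$ is the infimum of those $n$ for which $H^{(n)}(s)$ is trivial for some structure map $s:X\to P^m$.
\end{Cor}
\begin{Proof}
For $\cat X\ge2$, combine the theorem with Lemma \ref{l:formal}(2).
The case $\cat X=0$ is clear.
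If $\cat X=1$, then $X$ is not contractible, so it has a non-zero cohomology class of positive degree with some local coefficients.
Its product with the generator of $H^n(S^n)$ is non-zero, and so $\cat(X\times S^n)=2$.
\end{Proof}

The proof of the theorem rests on three lemmas.
A section as in Fact \ref{f:prod} gives a family of structure maps parametrised by $S^n$.
The first lemma replaces this family by a single structure map.

\begin{Lem}\label{l:untwist}
If $\cat(X\times S^n)\le m$, then $A_s[S^n]\to X\times S^n$ has a section for some structure map $s:X\to P^m$.
\end{Lem}
\begin{Proof}
Put $G=P^m\times\{*\}\cup P^{m-1}\times S^n$, and choose a section of $G\to X\times S^n$ by Fact \ref{f:prod}.
Its composite with $G\to P^m\times S^n$ is a section of $e_m\times1$.
It therefore has the form $(g,\pr_2)$, where $g:X\times S^n\to P^m$ is a map over $X$.
Hence the pullback $G_g\to X\times S^n$ of $G\to P^m\times S^n$ along $(g,\pr_2)$ has a section.

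Write $S^n$ as the pushout of $*\leftarrow S^{n-1}\to D^n$, so that $G$ is the pushout of
\[
P^m\longleftarrow P^{m-1}\times S^{n-1}\longrightarrow P^{m-1}\times D^n .
\]
Let $A\to X\times D^n$ be the pullback of $P^{m-1}\to P^m$ along $X\times D^n\to X\times S^n\overset{g}\to P^m$.
Since $(g,\pr_2)$ is a map over $S^n$, the space $G_g$ is the pushout of the upper row of
\[
\begin{array}{ccccc}
X&\longleftarrow&A|_{X\times S^{n-1}}&\longrightarrow&A\\
\|&&\downarrow&&\downarrow\\
X&\longleftarrow&X\times S^{n-1}&\longrightarrow&X\times D^n .
\end{array}
\]
Let $s$ be the value of $g$ at the centre of $D^n$.
As $D^n$ is contractible, $A\simeq A_s\times D^n$ over $X\times D^n$.
The upper left arrow is determined by the left square, so it becomes the projection $A_s\times S^{n-1}\to X$.
Thus $G_g\simeq A_s[S^n]$ over $X\times S^n$.
\end{Proof}

For a pointed space $L$, we regard $X\vee L$ as a space over $X$ by collapsing $L$.

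\begin{Lem}\label{l:wedge}
Let $s:X\to P^m$ be a structure map with $m\ge2$.
Then $\Sigma^n_XA_s\simeq X\vee L$ over $X$ for some $n$-connected space $L$.
\end{Lem}
\begin{Proof}
Put $J=E^m*S^{n-1}=CE^m\times S^{n-1}\cup E^m\times D^n$.
It is $n$-connected, because $E^m$ is connected.
From $P^m=P^{m-1}\cup CE^m$ we get
\[
\Sigma^n_{P^m}P^{m-1}\simeq P^{m-1}\cup_{E^m}J\simeq P^m\cup_{CE^m}J\simeq P^m\vee J
\]
over $P^m$.
Here $E^m\to J$ has been factored through $CE^m\times\{*\}$, and $J$ lies over the contractible space $CE^m$.

Let $F$ be the fibre of $s$.
Pulling back along $s$ gives $\Sigma^n_XA_s\simeq X\cup_F(F\times J)$.
The composite $F\to X\to P^m$ factors through a point and $e_m\circ s\simeq1_X$, so $F\to X$ itself factors through a point.
The pushout is therefore $X\vee(F_+\wedge J)$ over $X$, and we take $L=F_+\wedge J$.
\end{Proof}

The last lemma is a converse to Lemma \ref{l:formal}(3) for spaces of this form.
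The point is that the pointed sections of $X\vee L$ form a group up to homotopy.

\begin{Lem}\label{l:group}
Suppose that $\Sigma^n_XA\simeq X\vee L$ over $X$, with $L$ $n$-connected.
If $A[S^n]\to X\times S^n$ has a section, then $A$ is $n$-trivial.
\end{Lem}
\begin{Proof}
Identify $\Sigma^n_XA$ with $W=X\vee L$.
The fibre $W_0=(\Omega X)_+\wedge L$ of $W\to X$ is $n$-connected.
Let $\Gamma'$ be the space of pointed sections, which is the fibre of the evaluation $\Gamma(W)\to W_0$.
Then $\Gamma'\to\Gamma(W)$ is $n$-connected.
It induces bijections on components and on free homotopy classes of maps from $S^{n-1}$.

A section $\gamma\in\Gamma'$ defines a map $\hat\gamma:W\to W$, equal to $\gamma$ on $X$ and to the inclusion on $L$.
This identifies $\Gamma'$ with the monoid of self-maps of $W$ over $X$ and under $L$.
The map which $\hat\gamma$ induces on $W_0$ is a map under the fibre $\Omega X\times L$ of $L\to X$.
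Since $\Omega X\times L\to W_0$ is onto in homology, $\hat\gamma$ induces the identity on $H_*(W_0)$.
As $W_0$ is simply connected, $\hat\gamma$ is an equivalence.
So every element of the monoid $\Gamma'$ has a homotopy inverse.

We may assume that the adjoint $u\mapsto\iota_u$ of $\iota$ takes values in $\Gamma'$.
Put $\phi(w,u)=\hat\iota_u(w)$, and consider the commutative diagram
\[
\begin{array}{ccccc}
X&\overset{\pr_1}\longleftarrow&X\times S^{n-1}&\overset{\iota}\longrightarrow&W\\
\downarrow&&\downarrow&&\|\\
W&\overset{\pr_1}\longleftarrow&W\times S^{n-1}&\overset{\phi}\longrightarrow&W\\
\downarrow&&\downarrow&&\downarrow\\
X&\overset{\pr_1}\longleftarrow&X\times S^{n-1}&\overset{\pr_1}\longrightarrow&X,
\end{array}
\]
whose upper vertical maps come from $X\subset W$.
The pushouts of the rows give maps $A[S^n]\to W'\to X\times S^n$, so $W'\to X\times S^n$ has a section.

Both lower squares are pullbacks, because each $\hat\iota_u$ is an equivalence.
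By the cube theorem, the middle row is the pullback of $W'$ to the bottom row.
The section thus gives sections $\gamma$ and $\gamma'$ of the left and right copies of $W$, together with a homotopy in $\Gamma(W)$ from $u\mapsto\hat\iota_u\circ\gamma$ to the constant map at $\gamma'$.

By the first paragraph, we may take $\gamma\in\Gamma'$, and then $u\mapsto\hat\iota_u\circ\hat\gamma$ is homotopic to a constant map in $\Gamma'$.
Composing on the right with an inverse of $\hat\gamma$ shows that $u\mapsto\iota_u$ is homotopic to a constant map.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:main}]
If $\cat(X\times S^n)\le m$, then Lemmas \ref{l:untwist}, \ref{l:wedge} and \ref{l:group} give a structure map $s$ for which $A_s$ is $n$-trivial.
Conversely, if $A_s$ is $n$-trivial, then $A_s[S^n]\to X\times S^n$ has a section by Lemma \ref{l:formal}(3).
The maps $s$ and $A_s\to P^{m-1}$ induce a map $A_s[S^n]\to P^m\times\{*\}\cup P^{m-1}\times S^n$ over $X\times S^n$, and Fact \ref{f:prod} applies.
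\end{Proof}

\section{Mapping cones and the reduced diagonal}\label{s:cone}

Since $A_s$ maps to $P^{m-1}$ over $X$, Theorem \ref{thm:main} shows that, for $m\ge2$,
\begin{equation}\label{eq:nec}
\cat(X\times S^n)\le m\quad\Longrightarrow\quad P^{m-1}(\Omega X)\text{ is $n$-trivial.}
\end{equation}

Let $K$ be a $(d-1)$-connected complex with $d\ge2$, $\cat K=k\ge1$ and $\dim K\le dk+d-2$.
Let $V$ be a $(d-1)$-connected suspension, $W$ the mapping cone of $f:V\to K$, and $i:K\to W$ the inclusion.
The structure map of $K$ gives a section $\sigma$ of $P^k(\Omega W)$ over $K$.
Trivialising $P^k(\Omega W)$ over $CV$ turns $\sigma\circ f$ into a map $h:V\to E^{k+1}(\Omega W)$.
Up to sign, $h$ is $E^{k+1}(\Omega i)\circ H_k(f)$, where $H_k$ is the higher Hopf invariant \cite[Proposition 3.3]{I2}.
In \cite[Theorems 3.8 and 3.9]{I2}, the sufficient condition for $\cat(W\times S^n)\le k+1$ involves $\Sigma^nh$, while the necessary one involves $\Sigma^{n+1}h$ unless $n$ is large.

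\begin{Thm}
For every $n\ge1$, we have $\cat(W\times S^n)\le k+1$ if and only if $\Sigma^nh=0$.
\end{Thm}
\begin{Proof}
The `if' part is shown in the proof of \cite[Theorem 3.8(2)]{I2}.
For the converse, (\ref{eq:nec}) gives an extension $W\times D^n\to\Sigma^n_WP^k(\Omega W)$ of $\iota$.
Over $K$ there is a second extension, namely $\sigma\times1_{D^n}$.
The fibre $E^{k+1}(\Omega W)*S^{n-1}$ is $(dk+d-2+n)$-connected, so the two are homotopic over $K$ relative to $K\times S^{n-1}$.
We may therefore assume that they agree.
Pulling back to $CV$, we obtain a map $CV\times D^n\to E^{k+1}(\Omega W)*S^{n-1}$ whose restriction to $V*S^{n-1}$ is $h*1_{S^{n-1}}$.
Hence $\Sigma^nh=0$.
\end{Proof}

\begin{Thm}\label{thm:diag}
If $\cat X=m\ge2$ and the reduced diagonal $X\to\wedge^mX$ is essential, then $\cat(X\times S^1)=m+1$.
\end{Thm}

The $16$-dimensional manifold $M$ of \cite[Section 8]{I2} has $\cat M=\cat(M\times S^n)=3$ for $n\ge2$.
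Its reduced diagonal $M\to\wedge^3M$ is essential, by the proof of \cite[Theorem 7.5]{I2}.
This settles the case $n=1$, which was left undecided there.

\begin{Cor}
Iwase's manifold $M$ has $\cat(M\times S^1)=4$, so that $n(M)=2$.
\end{Cor}

\begin{Proof}[Proof of Theorem \ref{thm:diag}]
The reduced diagonal is null on $P^{m-1}$.
It therefore extends to $\Sigma^1_XP^{m-1}=X\cup_{P^{m-1}}X$, by the constant map on the second copy of $X$.
If $\cat(X\times S^1)=m$, then the two inclusions of $X$ are homotopic by (\ref{eq:nec}), and the reduced diagonal is null.
\end{Proof}

\section{Towers of stably trivial cones}\label{s:tower}

Let $\Y(r,N)$, $N\ge2$, be the class of finite complexes with a filtration $*=Y_0\subset\dots\subset Y_r=Y$ in which $Y_{i+1}$ is obtained by attaching cells of dimension at least $N$ to $Y_i$.
The product of a member of $\Y(r,N)$ and a member of $\Y(r',N)$ lies in $\Y(r+r',N)$.
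In particular, $\Y(r,N)$ contains all products of $r$ spheres of dimension at least $N$.

\begin{Thm}\label{thm:tower}
For every $m\ge2$, there are a simply connected finite complex $Z$ and an integer $N$ such that
\[
\cat Z=m,\qquad\Qcat Z=1,\qquad\cat(Z\times Y)=m\ \text{ for all }Y\in\Y(m-1,N).
\]
\end{Thm}
\begin{Rem}
The number $m-1$ is optimal: the product of $Z$ with $m$ spheres has cup length at least $m+1$.
\end{Rem}

\begin{Def}
A \emph{tower of height $m$ and depth $r$} is a sequence $*=Z_0\subset\dots\subset Z_m$ in which $Z_{j+1}$ is the mapping cone of a composite
\[
\Sigma R_j^r\to\Sigma R_j^{r-1}\to\dots\to\Sigma R_j^0\to Z_j ,
\]
whose first $r$ maps are suspensions of stably trivial pointed maps $R_j^{i+1}\to R_j^i$.
The tower is \emph{finite} if all the $R_j^i$ are finite complexes.
\end{Def}

In a finite tower, all the maps $R_j^{i+1}\to R_j^i$ become null after $N$ suspensions, for some $N\ge2$.

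\begin{Lem}\label{l:upper}
Let $Z=Z_m$ be the top of a finite tower of height $m\ge1$ and depth $r\ge1$, with $N$ as above.
Then $P^1(\Omega Z)$ is $N$-trivial.
Moreover, for every $Y\in\Y(r,N)$, the map
$P^m(\Omega Z)\times\{*\}\cup P^1(\Omega Z)\times Y\to Z\times Y$ has a section.
\end{Lem}
\begin{Proof}
For an unpointed space $A$, let $\Psi(A)$ be one of the following:
\begin{enumerate}
\item[(a)] the space of extensions of $S^{N-1}\to A*S^{N-1}$ to $D^N$;
\item[(b)] the space of pointed sections of $A_+\wedge Y\to Y$.
\end{enumerate}
In both cases there is an evident natural map $A\to\Psi(A)$.
If $A$ is pointed, there is a sequence of pointed fibrations $\Psi(A)=\Psi_r\to\dots\to\Psi_0=*$ whose fibres over the base points are $N$-fold loop spaces.
In case (a), $\Psi(A)$ is itself an $N$-fold loop space.
In case (b), we restrict sections to the $Y_i$; each fibre is then a product with one $q$-fold loop space for each new $q$-cell.
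It follows that
\begin{equation}\label{eq:kill}
\text{every pointed map $\Sigma R_j^0\to\Psi(A)$ is null on $\Sigma R_j^r$.}
\end{equation}
Indeed, if $\Sigma R_j^i\to\Psi_i$ is null, then $\Sigma R_j^i\to\Psi_{i+1}$ lifts to an $N$-fold loop space, and so it is null on $\Sigma R_j^{i+1}$.

For a space $K$ and $j\ge1$, apply $\Psi$ fibrewise to $P^1(\Omega K)\to P^j(\Omega K)$.
This gives maps
\[
P^1(\Omega K)\to T_j(K)\to P^j(\Omega K)\to K,
\]
natural in $K$ and compatible with increasing $j$.
The fibre $\Phi_j$ of $T_j(K)\to K$ lies in a fibration $\Psi(A_j)\to\Phi_j\to E^{j+1}(\Omega K)$, where $A_j$ is the pointed fibre of $P^1\to P^j$.
Since $E^{j+1}\to E^{j+2}$ is null, the map $\Phi_j\to\Phi_{j+1}$ factors through $\Psi(A_{j+1})$.

A pointed map $a:\Sigma R\to K$ has a standard lift $\Sigma R\to\Sigma\Omega K\to T_j(K)$, given by suspending its adjoint.
Trivialise $T_j(K)$ over $CR$ so that this lift becomes constant.
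This identifies the homotopy classes of pointed lifts of $a$ with $[\Sigma R,\Phi_j]$, the standard lift corresponding to $0$.
The identification is natural in $R$ and compatible with increasing $j$.

We show by induction that $T_j(Z_j)\to Z_j$ has a pointed section.
For $j=1$, the space $Z_1$ is a suspension, and we take the standard lift of the identity.
Suppose that $t$ is a pointed section for $K=Z_j$.
Its pullback to $\Sigma R_j^0$ is a class in $[\Sigma R_j^0,\Phi_j]$, whose image in $[\Sigma R_j^r,\Phi_{j+1}]$ vanishes by (\ref{eq:kill}).
So, in $T_{j+1}(Z_j)$, the lift of the attaching map given by $t$ is homotopic to the standard lift.
In $T_{j+1}(Z_{j+1})$, the latter extends to the standard lift of the characteristic map $\Sigma CR_j^r=C\Sigma R_j^r\to Z_{j+1}$.
Thus the image of $t$ extends over $Z_{j+1}$, which completes the induction.

A section of $T_m(Z)$ consists of a structure map $s:Z\to P^m$ and a section of the fibrewise $\Psi$ of $A=s^*P^1\to Z$.
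In case (a), this says that $A$ is $N$-trivial, and hence so is $P^1$.
In case (b), it gives a section of $A[Y]$, which maps to $P^m\times\{*\}\cup P^1\times Y$ over $Z\times Y$.
\end{Proof}

To find towers of large category, we use Miller's theorem through nullification, in the manner of Neisendorfer \cite{Ne} and McGibbon \cite{Mc}.
Fix a prime $p$ and put $B=B\mathbb Z/p$.
A space $T$ is \emph{$B$-null} if $T\to\operatorname{Map}(B,T)$ is an equivalence.
A map is a \emph{$B$-equivalence} if it induces an equivalence on $\operatorname{Map}(-,T)$ for all $B$-null $T$.
A space is \emph{$B$-acyclic} if its map to a point is a $B$-equivalence.
We use the same terms for $\Sigma B$.
It follows from the definitions that $\Sigma B$-equivalences are closed under pushouts and are $B$-equivalences, and that the suspension of a $B$-equivalence is a $\Sigma B$-equivalence.

\begin{Fact}\label{f:null}
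\begin{enumerate}
\item[(1)] \textup{(Miller \cite{Mi})} Finite complexes are $B$-null, and hence $\Sigma B$-null.
\item[(2)] \textup{(\cite{Bo}, \cite[1.H]{DF})} A map of connected spaces with $B$-acyclic fibre is a $B$-equivalence.
Conversely, a $B$-equivalence to a connected $B$-null space has $B$-acyclic fibre.
\item[(3)] \textup{(\cite{Bo}, \cite[3.A]{DF})} If $f$ is a $\Sigma B$-equivalence of simply connected spaces, then $\Omega f$ is a $B$-equivalence.
\item[(4)] \textup{(McGibbon \cite{Mc})} The $B$-nullification of a connected infinite loop space with torsion fundamental group has contractible $p$-completion.
\end{enumerate}
\end{Fact}

By (4), a simply connected infinite loop space whose homotopy groups are finite $p$-groups is $B$-acyclic.
Indeed, its nullification is simply connected and mod $p$ acyclic, and it is $\mathbb Z[1/p]$-acyclic because both the given space and $B$ are.

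\begin{Lem}\label{l:lower}
For all $m,r\ge1$, there is a finite tower of height $m$ and depth $r$ whose top is simply connected and has category $m$.
\end{Lem}
\begin{Proof}
Let $\mathcal C$ be the class of $3$-connected spaces whose homotopy groups, or equivalently reduced homology groups, are finite $p$-groups.
Such a space has a CW model with finite skeleta and no cells of dimension $1$, $2$ or $3$.
We use these models and cellular maps.

Put $D=S^4\cup_pe^5$ and $X=(\Sigma^2D)^m$.
The mod $p$ cup length gives $\cat X=m$.
Let $X_j\subset X$ consist of the points with at most $j$ coordinates away from the base point.
Then $X_{j+1}$ is the mapping cone of a map $\Sigma U_j\to X_j$, where $U_j\in\mathcal C$ is a finite wedge of copies of $\Sigma^{2j}(\wedge^{j+1}D)$.

Firstly, we build a tower $K_j$ of depth $r$, not necessarily finite, with all $R^i_j\in\mathcal C$, together with $\Sigma B$-equivalences $f_j:K_j\to X_j$.
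Start from $K_0=X_0=*$, and suppose $f_j$ given.
Both $K_j$ and $X_j$ are $5$-connected members of $\mathcal C$.
So the fibre of $\Omega f_j$ lies in $\mathcal C$, and it is $B$-acyclic by Fact \ref{f:null}(1)--(3).
Let $R_j^0$ be the pullback of $U_j\to\Omega X_j\leftarrow\Omega K_j$.
Then $R_j^0\in\mathcal C$, and $R_j^0\to U_j$ is a $B$-equivalence.

Let $R_j^{i+1}$ be the fibre of $R_j^i\to\Omega^\infty\Sigma^\infty R_j^i$.
It lies in $\mathcal C$ by the Freudenthal theorem, and $R_j^{i+1}\to R_j^i$ is stably trivial by construction.
The fibre of this map is $\Omega^{\infty+1}\Sigma^\infty R_j^i$, which is $B$-acyclic.
Hence $R_j^r\to U_j$ is a $B$-equivalence.
Let $K_{j+1}$ be the mapping cone of $\Sigma R_j^r\to\Sigma R_j^0\to\Sigma\Omega K_j\to K_j$.
The $\Sigma B$-equivalences $f_j$ and $\Sigma R_j^r\to\Sigma U_j$ induce the required map $f_{j+1}$.

Secondly, put $K=K_m$ and $f=f_m$.
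Let $\Delta:X\to X^m$ be the diagonal and $T\subset X^m$ the fat wedge.
Since $T$ and $X^m$ are finite, $f$ induces bijections $[X,T]\cong[K,T]$ and $[X,X^m]\cong[K,X^m]$.
As $\cat X=m$, the map $\Delta$ does not compress into $T$, and so neither does $\Delta\circ f$.

This failure already occurs on a skeleton.
Otherwise, the classes in $[K^{(q)},T]$ which compress $\Delta\circ f|_{K^{(q)}}$ would form an inverse system of non-empty sets, finite because $T\in\mathcal C$.
An element of the limit would give a map $K\to T$ which agrees with $\Delta\circ f$ in $X^m$, up to homotopy, on every skeleton.
The groups $[\Sigma K^{(q)},X^m]$ are finite, so their $\lim^1$ vanishes, and this map would compress $\Delta\circ f$.
We may thus fix a finite subcomplex $C\subset K$ on which $\Delta\circ f$ does not compress.
Every connected subcomplex of $K$ containing $C$ then has category at least $m$.

Thirdly, we show by induction that every finite subcomplex of $K_j$ lies in the top of a finite subtower of height $j$.
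Given a finite subcomplex $C'\subset K_{j+1}$, choose a finite $\bar R^r\subset R_j^r$ such that the cone on $\Sigma\bar R^r$ contains the cells of $C'$ outside $K_j$.
For $i=r-1,\dots,0$, choose a finite $\bar R^i\subset R_j^i$ which contains the image of $\bar R^{i+1}$ and is so large that $\bar R^{i+1}\to\bar R^i$ is stably trivial.
This is possible by compactness.
Now apply the induction hypothesis to a finite subcomplex of $K_j$ containing $C'\cap K_j$ and the image of $\Sigma\bar R^0$.

In particular, $C$ lies in the top $Z$ of a finite subtower of height $m$.
It is simply connected and $\cat Z\ge m$.
Since it is built from $m$ cones, $\cat Z=m$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{thm:tower}]
Take $Z$ from Lemma \ref{l:lower} with $r=m-1$.
Lemma \ref{l:upper} gives $\Qcat Z\le1$, and $\Qcat Z\ne0$ by Lemma \ref{l:formal}(3).
For $Y\in\Y(m-1,N)$, Lemma \ref{l:upper} also shows that $Z\times Y$ is dominated by $P^m\times\{*\}\cup P^1\times Y$.
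Put $Y_m=Y$, and filter this space by
\[
P^j\times\{*\}\ \cup\ P^1\times Y_{j-1}\ \cup\ \{*\}\times Y_j,\qquad1\le j\le m .
\]
The first stage is a suspension.
Since a product of two cones is the cone on a join, each later stage is obtained from the preceding one by attaching a cone.
Hence $\cat(Z\times Y)\le m$, and equality holds because $Z$ is a retract of $Z\times Y$.
\end{Proof}

\section{Ganea's conjecture and the $Q$-category}\label{s:sst}

The conjecture of \cite{SST} would allow us to replace $A_s$ by $P^{m-1}$ when deciding whether $n(X)$ is finite.
This is not possible.

\begin{Thm}\label{thm:sst}
For every $m\ge2$, there is a simply connected finite complex $W$ with $\Qcat W=1$, $\cat W=m$ and $\cat(W\times S^n)=m+1$ for all $n\ge1$.
\end{Thm}

We need the following extension of a theorem of Cornea, which was proved in connection with the same conjecture.

\begin{Fact}[Fern\'andez Su\'arez-Vandembroucq {\cite[Section 3.3]{FV}}]\label{f:fv}
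Let $F\to E\to Z$ be a fibration of connected spaces with $Z$ simply connected.
Then $\Qcat(E\cup CF)\le\Qcat Z$.
\end{Fact}

\begin{Proof}[Proof of Theorem \ref{thm:sst}]
By Theorem \ref{thm:tower}, there is a simply connected finite complex $Z$ with $\cat Z=m+1$ and $\Qcat Z=1$.
Put $d=\dim Z$ and $P=P^m(\Omega Z)$.
Then $\cat P\le m$, and $\Qcat P\le1$ by Fact \ref{f:fv}.
The space $P$ is simply connected and has a CW model with finite skeleta.
Let $W$ be its $(d+1)$-skeleton, and let $\pi:W\to Z$ be the restriction of $e_m$.

The map $\Omega W\to\Omega P$ is $d$-connected.
So, for $k\ge1$, the map $P^k(\Omega W)\to P^k(\Omega P)|_W$ is $(d+1)$-connected, and its $n$-fold fibrewise suspension is $(d+1+n)$-connected.
As $\dim W\le d+1$, sections and extensions of $\iota$ lift through these maps.
Thus $\cat W\le m$ and $\Qcat W\le1$.
It remains to show that $\cat(W\times S^n)>m$ for every $n$, since the stated equalities then follow.

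Suppose that $\cat(W\times S^n)\le m$.
By Theorem \ref{thm:main}, there is a structure map $s:W\to P^m(\Omega W)$ with $A_s$ $n$-trivial.
The composite $\varphi=P^m(\Omega\pi)\circ s:W\to P$ is a map over $Z$.
By cellular approximation, it lifts to a map $\psi:W\to W$ over $Z$.
Let $F$ be the fibre of $\pi$, and let $\varphi_0:F\to E^{m+1}(\Omega Z)$ and $\psi_0:F\to F$ be the induced maps.

By Lemma \ref{l:formal}, the pullback $A_s|_F\to F$ is onto in homology.
Its composite with $\varphi_0$ factors through the null map $E^m(\Omega Z)\to E^{m+1}(\Omega Z)$.
Hence $\varphi_0$ is zero in reduced homology.
Since the inclusion $F\to E^{m+1}(\Omega Z)$ is $(d+1)$-connected, $F$ is simply connected and $\psi_0$ is zero on $\tilde H_i(F)$ for $i\le d$.

The mapping telescope of $\psi$ is a space over $Z$, and its fibre is the telescope of $\psi_0$, which is $d$-connected.
So it has a section.
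As $Z$ is finite, the section lands in a finite part of the telescope, which is equivalent to $W$.
Thus $W$ dominates $Z$, and this contradicts $\cat W\le m<\cat Z$.
\end{Proof}

\section{Closed manifolds}\label{s:mfd}

\begin{Thm}\label{thm:mfd}
For every $r\ge1$, there are a simply connected closed smooth manifold $M$ and an integer $N$ such that $\cat(M\times Y)=\cat M$ for all $Y\in\Y(r,N)$.
\end{Thm}
\begin{Cor}
For this manifold, $\cat(M\times S^{n_1}\times\dots\times S^{n_r})=\cat M$ whenever all $n_i\ge N$.
\end{Cor}
\begin{Rem}
The integer $N$ comes from a compactness argument, and we have no bound for it.
For a single sphere, \cite{I2} gives a closed manifold for which every dimension $n_1\ge1$ is allowed.
We do not know whether this is possible for $r\ge2$.
\end{Rem}

\begin{Proof}[Proof of Theorem \ref{thm:mfd}]
Take $Z$ and $N$ from Theorem \ref{thm:tower} with $m=2r+1$.
Embed a finite polyhedron equivalent to $Z$ in a Euclidean space with codimension at least three, and let $U$ be a smooth regular neighbourhood.
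Then $U$ is simply connected and $\partial U$ is connected.
So the double $M_0$ of $U$ is a simply connected closed smooth manifold.
We claim that
\begin{equation}\label{eq:two}
m\le\cat(M_0\times Y)\le m+1\qquad\text{for all }Y\in\Y(2r,N).
\end{equation}

The folding map $\rho:M_0\to U$ is a retraction, which gives the lower bound.
For the upper bound, cover $U\times Y$ by $m+1$ open sets contractible in it, and let $V_0,\dots,V_m$ be their inverse images in $M_0\times Y$.
Let $O_0$ and $O_1$ be the products with $Y$ of open collar neighbourhoods of the two halves of $M_0$.
The inclusion of $O_j$ factors through $\rho\times1$ up to homotopy.
Hence each $V_i\cap O_j$ is contractible in $M_0\times Y$.

We now argue as in the usual proof of the product inequality (see \cite{Ja}).
Choose partitions of unity $(v_i)$ and $(o_j)$ subordinate to the two covers.
For non-empty index sets $I$ and $J$, let $G_{I,J}$ be the open set on which every $v_io_j$ with $(i,j)\in I\times J$ is positive and exceeds every such product indexed outside $I\times J$.
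These sets cover $M_0\times Y$, and each lies in some $V_i\cap O_j$.
Those with the same value of $|I|+|J|$ are disjoint.
There are $m+2$ such values, which proves (\ref{eq:two}).

We finish with a case distinction like those in \cite[Section 8]{I2}.
If $\cat(M_0\times Y)=m$ for all $Y\in\Y(r,N)$, including $Y=*$, put $M=M_0$.
Otherwise we need a manifold of category $m+1$ for which the upper bound in (\ref{eq:two}) persists.
Choose $Y_0\in\Y(r,N)$ with $\cat(M_0\times Y_0)=m+1$.
If $Y_0$ is a simply connected closed smooth manifold, for instance a product of spheres, then $M=M_0\times Y_0$ works, since (\ref{eq:two}) gives
\[
m+1=\cat M\le\cat(M_0\times Y_0\times Y)\le m+1\qquad\text{for all }Y\in\Y(r,N).
\]
Restricting the case distinction to products of spheres, this already proves the Corollary.

To allow an arbitrary $Y_0$, run the same argument with $m=3r+2$, so that (\ref{eq:two}) holds on $\Y(3r+1,N)$.
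It is then enough to find a simply connected closed smooth manifold $Y_1$ which dominates $Y_0$ and has the homotopy type of a member of $\Y(2r+1,N)$, and to put $M=M_0\times Y_1$.
Thicken $Y_0$ cell by cell to a compact parallelisable manifold $H$ of dimension $q>2\dim Y_0+N$.
It has one $0$-handle, followed by $r$ layers of handles whose indices are the dimensions of the cells, the handles of each layer being attached simultaneously.
Let $Y_1$ be the double of $H$, which retracts onto $H\simeq Y_0$.
It is obtained from $H$ by attaching the dual handles, in $r+1$ further layers, and these have index at least $q-\dim Y_0>N$.
So $Y_1$ has the required homotopy type, and it is simply connected because $N\ge2$.
\end{Proof}

\end{document}
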